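\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}

\title{Strong and ring-theoretic Morita equivalence:\\
  a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{{\mathrm i}}
\newcommand{\eu}{{\mathrm e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\BSP}[1]{{}_{\mathcal{B}}\langle #1\rangle}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\StrPic}{\mathsf{Pic}^{\mathrm{str}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
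\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent\textsc{Proof:} }{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Bursztyn and Waldmann proved that strong and ring-theoretic Morita
equivalence agree on a class of unital $^*$-algebras containing
$C^*$-algebras and hermitian star products, and determined when the
Picard groups differ. We give a short, self-contained proof. For star
products it needs neither the deformation of positive functionals nor
a polar decomposition of automorphisms. We also correct the general
criterion for the map between the Picard groups to be injective.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper simplifies the proof of the theorem of Bursztyn and
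Waldmann \cite{BW} that compares two kinds of Morita equivalence for
algebras with involution. The ring-theoretic kind asks for an
invertible bimodule. The strong kind, which builds on work of Rieffel
\cite{Rieffel} and Ara \cite{Ara}, also asks for completely positive
inner products on that bimodule.

The algebras are defined over $\mathsf{C}=\mathsf{R}(\im)$ for an
ordered ring $\mathsf{R}$. One takes $\mathsf{R}=\mathbb{R}$ for
$C^*$-algebras and $\mathsf{R}=\mathbb{R}[[\lambda]]$ for star
products. For unital $^*$-algebras, forgetting the inner products gives
a map between isomorphism classes of equivalence bimodules,
\begin{equation}\label{eq:forget}
  \StrPic(\B,\A)\longrightarrow\Pic(\B,\A).
\end{equation}

The main theorem of \cite{BW} concerns Morita equivalent algebras
subject to three conditions \textbf{(I)}, \textbf{(II$^-$)} and
\textbf{(III)}, recalled in Section~\ref{sec:conditions}. It says that
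the image of \eqref{eq:forget} meets every orbit of $\Aut(\B)$, so the
two equivalence relations agree, and that \eqref{eq:forget} is onto
exactly when the automorphisms of $\B$ satisfy a further condition
\textbf{(IV)} \cite[Prop.~7.7, Cor.~7.8, Cor.~7.10]{BW}. Hermitian star
products satisfy the first three conditions. For them
\eqref{eq:forget} is injective, and it is bijective exactly when all
derivations are quasi-inner; on a symplectic manifold this means
$H^1_{\mathrm{dR}}=0$ \cite[Cor.~8.7, Thm.~8.9, Cor.~8.10]{BW}. We prove
all of this in Theorems~\ref{thm:main} and~\ref{thm:star} and
Corollary~\ref{cor:cohomology}. We also reprove the results on which
$\StrPic$ rests: tensor products preserve complete positivity, and
strong Morita equivalence is the equivalence relation defined by
invertible pre-Hilbert bimodules \cite[Thms.~4.7, 5.9, 6.1]{BW}.

The proof is simpler in three places. The first is positivity for star
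products. The original argument uses that every classical positive
functional can be deformed into a quantum one. This is the subject of
a separate paper \cite{BWcp}, see also \cite[Sect.~5.2]{Wsurvey}, and
requires a computation of Hochschild cohomology and an embedding into a
formal Weyl algebra. We observe that the comparison theorem only needs
enough functionals to test the classical limit of a positive matrix.
Smooth densities suffice, and they need no deformation. Their
positivity is due to Bordemann and Waldmann \cite[Lem.~2]{BoW}, and
they were used to detect non-zero hermitian elements in
\cite[Prop.~5.3]{BWpos}. One linear recursion then produces square
roots, in place of the deformation of corner algebras and the matrix
star logarithm of \cite[Props.~8.2, 8.6]{BW}.

The second concerns automorphisms. We obtain both \textbf{(III)} and
the meaning of \textbf{(IV)} from one lemma on involutions. This
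removes the polar decomposition \cite[Prop.~8.8]{BW}, with its lifting
of Poisson diffeomorphisms and its Baker--Campbell--Hausdorff
iteration. The lemma uses the square root of an automorphism, as do
Neumaier \cite[Sect.~5]{Neumaier} and \cite[Cor.~3.6]{BWchar}. The
latter paper already derives the agreement of the two equivalence
relations for star products from the deformation of hermitian line
bundles.

The third concerns invertible bimodules. The proof in \cite{BW}, which
follows \cite{Landsman,Schweizer}, passes through three lemmas and the
algebras of adjointable and finite-rank operators. We write down the
isomorphism between the inverse and the conjugate bimodule directly.
The closest earlier argument is that of Echterhoff, Kaliszewski, Quigg
and Raeburn \cite[Prop.~2.6]{EKQR}, who make this identification for
$C^*$-algebras inside a faithful Hilbert space representation. Ours
uses neither representations nor positivity. The remaining steps, in
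Sections~\ref{sec:cp} and~\ref{sec:compare}, are condensed forms of
arguments in \cite{BW}, and we prove them in full.

One further statement of \cite{BW} needs a correction. Theorem~7.5 there
asserts that \textbf{(I)} and \textbf{(II$^-$)} alone make
\eqref{eq:forget} injective. Example~\ref{ex:counter} shows that they do
not. We give the exact criterion, which holds for $C^*$-algebras and for
star products.

Section~\ref{sec:cp} treats tensor products and
Section~\ref{sec:picard} invertible bimodules.
Section~\ref{sec:compare} proves the comparison theorem, using only
definitions and the example \eqref{eq:squares} from the preceding
sections. Section~\ref{sec:star} deals with star products.

\medskip\noindent
\textbf{Conventions}: Algebras, bimodules, homomorphisms and derivations
are over the ground ring $\mathsf{C}$, and involutions are
$\mathsf{C}$-antilinear. Units act as the identity. Numbered references
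follow the arXiv versions where these exist; for \cite{BW} this is the
version dated October 2004.

\section{Completely positive inner products}\label{sec:cp}

\subsection{Definitions}

A linear functional $\omega$ on a $^*$-algebra $\A$ is \textbf{positive}
if $\omega(a^*a)\ge0$ for all $a$. An element is \textbf{positive} if
every positive functional is non-negative on it. Composing with
positive functionals gives at once:

\begin{lemma}\label{lem:positive}
A linear map of $^*$-algebras that sends each $c^*c$ to a positive
element sends all positive elements to positive elements.
\end{lemma}

An \textbf{inner product} on a right $\A$-module $\E$ is a sesquilinear
$\A$-valued form with $\SP{x,y}^*=\SP{y,x}$ and $\SP{x,ya}=\SP{x,y}a$.
It is \textbf{non-degenerate} if $\E^\perp=\{x\mid\SP{x,\cdot}=0\}$
vanishes, \textbf{full} if its values span $\A$, and \textbf{completely
positive} if every Gram matrix $(\SP{x_i,x_j})$ is positive in
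$M_n(\A)$. It is \textbf{compatible} with a left action of $\B$ if
$\SP{b^*x,y}=\SP{x,by}$. The definitions for left modules are the mirror
images of these.

Any matrix of the form
\begin{equation}\label{eq:squares}
  \Big(\sum\nolimits_r p_{ri}^*\,p_{rj}\Big)_{i,j}
\end{equation}
is positive. Indeed, it equals $\sum_rX_r^*X_r$, where $X_r$ has first
row $(p_{ri})_i$ and zeros elsewhere.

\subsection{Tensor products}

Let $\F$ be a right $\B$-module with an inner product, and $\E$ a
$(\B,\A)$-bimodule with a compatible $\A$-valued inner product.
Rieffel's inner product on $\F\otimes_\B\E$ is
\begin{equation}\label{eq:rieffel}
  \SP{y\otimes x,y'\otimes x'}=\SP{x,\SP{y,y'}x'}.
\end{equation}

\begin{theorem}\label{thm:tensor}
If the inner products on $\F$ and $\E$ are completely positive, so is
\eqref{eq:rieffel}.
\end{theorem}
\begin{proof}
Given $\xi_1,\dots,\xi_n$, write
$\xi_\alpha=\sum_{i=1}^Ny_i\otimes x_{i\alpha}$ with the same $y_i$ for
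all $\alpha$. Define $\phi:M_N(\B)\to M_n(\A)$ by
$\phi(b)_{\alpha\beta}=\sum_{i,j}\SP{x_{i\alpha},b_{ij}x_{j\beta}}$. Then
\[
  \phi(c^*c)_{\alpha\beta}=\sum_k
  \Big\langle\sum_ic_{ki}x_{i\alpha},\sum_jc_{kj}x_{j\beta}\Big\rangle ,
\]
so $\phi(c^*c)$ is a sum of Gram matrices. By Lemma~\ref{lem:positive},
$\phi$ preserves positivity. It sends the Gram matrix of the $y_i$ to
that of the $\xi_\alpha$.
\end{proof}

\begin{remark}
The same holds for the external product
$\SP{y\otimes x,y'\otimes x'}=\SP{y,y'}\otimes\SP{x,x'}$ on
$\F\otimes_{\mathsf{C}}\E$. Put
$\psi(b,g)_{\alpha\beta}=\sum_{i,j}b_{ij}\otimes g_{i\alpha,j\beta}$.
Then $\psi(c^*c,d^*d)$ has the form \eqref{eq:squares}, with
$p_{(k,l)\alpha}=\sum_ic_{ki}\otimes d_{l,i\alpha}$. Apply
Lemma~\ref{lem:positive} in each variable in turn, and take for $b$ and
$g$ the Gram matrices of the $y_i$ and of the $x_{i\alpha}$.
\end{remark}

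\section{The strong Picard groupoid}\label{sec:picard}

\subsection{Equivalence bimodules}

In this section all $^*$-algebras are \textbf{idempotent} (spanned by
products) and \textbf{non-degenerate} ($a\A=0$ implies $a=0$). They need
not be unital. An \textbf{inner-product bimodule} is a
$(\B,\A)$-bimodule $\E=\B\E$ with a compatible non-degenerate
$\A$-valued inner product. It is a \textbf{pre-Hilbert bimodule} if that
product is completely positive. An example is $\A$ itself with
$\SP{a,a'}=a^*a'$.

We call $\E$ a \textbf{$^*$-equivalence bimodule} if moreover
$\E\A=\E$, the inner product is full, and there is a full
non-degenerate $\B$-valued inner product, compatible with the action of
$\A$, such that
\begin{equation}\label{eq:link}
  \BSP{x,y}\,z=x\,\SP{y,z}.
\end{equation}
It is a \textbf{strong equivalence bimodule} if both products are
completely positive. In that case $\A$ and $\B$ are \textbf{strongly
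Morita equivalent}.

Write $\F\hot\E=(\F\otimes_\B\E)/(\F\otimes_\B\E)^\perp$. If a map from
$\mathcal{G}$ onto a non-degenerate module preserves inner products, its
kernel is exactly $\mathcal{G}^\perp$. Applied to $b\otimes x\mapsto bx$,
this gives $\B\hot\E\cong\E$. Applied to the maps from a triple
algebraic tensor product onto its two $\hot$-bracketings, it shows that
$\hot$ is associative. An inner-product (resp.\ pre-Hilbert) bimodule
$\E$ is \textbf{invertible} if there is an $(\A,\B)$-bimodule $\E'$ of
the same kind with isometric bimodule isomorphisms $\E'\hot\E\cong\A$
and $\E\hot\E'\cong\B$.

\subsection{Invertibility}

\begin{theorem}\label{thm:invertible}
An inner-product (resp.\ pre-Hilbert) bimodule is invertible exactly
when it is a $^*$-equivalence (resp.\ strong equivalence) bimodule.
\end{theorem}
\begin{proof}
Let $\E$ be an equivalence bimodule. Its conjugate $\cc{\E}$ has actions
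$a\cc{x}b=\cc{b^*xa^*}$ and inner product $\SP{\cc x,\cc y}=\BSP{x,y}$.
The bimodule maps $\cc x\otimes y\mapsto\SP{x,y}$ and
$x\otimes\cc y\mapsto\BSP{x,y}$ are onto by fullness and preserve inner
products by \eqref{eq:link}. So $\cc\E$ is an inverse.

Conversely, let $\E'$ be an inverse, with isomorphism
$\mu:\E'\hot\E\to\A$. For $a\in\A$ write
$a^*=\mu(\sum_ku_k'\otimes u_k)$. As $\mu$ is isometric,
\[
  \mu(ax'\otimes y)=\SP{a^*,\mu(x'\otimes y)}
  =\sum_k\SP{u_k,\SP{u_k',x'}y}
  =\Big\langle\sum_k\SP{x',u_k'}u_k,\;y\Big\rangle .
\]
Since $\A\E'=\E'$ and $\E$ is non-degenerate, there is a unique map
$J:\E'\to\E$ with
\[
  \mu(x'\otimes y)=\SP{Jx',y}.
\]
By uniqueness $J$ is antilinear, $J(ax')=(Jx')a^*$ and
$J(x'b)=b^*Jx'$. The isometry of $\mu$ now reads
$\SP{x,\SP{x',y'}y}=\SP{x,Jx'}\SP{Jy',y}$, that is,
\begin{equation}\label{eq:J}
  \SP{x',y'}\,y=Jx'\,\SP{Jy',y}.
\end{equation}

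Since $\mu$ is onto, $\E$ is full, and by symmetry so is $\E'$. Hence
\eqref{eq:J} gives $\E=\B\E\subseteq(J\E')\A\subseteq J\E'$. Thus $J$ is
onto and $\E\A=\E$. The algebra $\B$ acts faithfully on
$\E\hot\E'\cong\B$, hence on $\E$. So $Jx'=0$ forces $\SP{x',\cdot}=0$ by
\eqref{eq:J}, and $J$ is injective.

Define $\BSP{Jx',Jy'}=\SP{x',y'}$. This product inherits fullness,
non-degeneracy and compatibility from $\E'$, and also complete
positivity in the pre-Hilbert case. Equation \eqref{eq:J} is
\eqref{eq:link}.
\end{proof}

\begin{corollary}
Strong Morita equivalence is an equivalence relation. The isometric
isomorphism classes of strong equivalence bimodules form a groupoid
$\StrPic$ under $\hot$.
\end{corollary}
\begin{proof}
The bimodules $\A$ are units, because $\B\E=\E=\E\A$. If $\F$ and $\E$
have inverses $\F'$ and $\E'$, then $\F\hot\E$ and $\E'\hot\F'$ are
pre-Hilbert bimodules by Theorem~\ref{thm:tensor}, and they are inverse
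to each other by associativity. Now apply Theorem~\ref{thm:invertible}.
\end{proof}

\section{Strong versus ring-theoretic equivalence}\label{sec:compare}

From now on algebras are unital. We use Morita's theorem
\cite[Ch.~II]{Bass}, by which the following are equivalent for a
$(\B,\A)$-bimodule $\E$:
\begin{itemize}
\item it is invertible for the algebraic tensor product;
\item it belongs to a Morita context with both pairings onto;
\item $\E_\A$ is finitely generated and projective, $\A$ is a direct
  summand of some $\E_\A^m$, and the left action identifies $\B$ with
  $\End_\A(\E)$.
\end{itemize}
The classes of these \textbf{ring-theoretic equivalence bimodules} form
$\Pic(\B,\A)$. The inner products of a strong equivalence bimodule make
$(\E,\cc\E)$ such a context, which defines the map \eqref{eq:forget}.
For $\Phi\in\Aut(\B)$, let ${}_\Phi\E$ be $\E$ with $b$ acting as
$\Phi(b)$. The classes $[{}_\Phi\E]$ form the $\Aut(\B)$-\textbf{orbit}
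of $[\E]$.

\subsection{The class of algebras}\label{sec:conditions}

A \textbf{projection} is a hermitian idempotent. The conditions of
\cite{BW} are these.
\begin{description}
\item[(I)] $1+X^*X$ is invertible for all $n$ and all $X\in M_n(\A)$.
\item[(II$^-$)] If a positive invertible $H\in M_n(\A)$ commutes with a
  projection $P$, then $H=U^*U$ for an invertible $U$ commuting with
  $P$.\footnote{The word ``invertible'' is omitted for $U$ in the
  statement of \textbf{(II$^-$)} in \cite{BW}, but the condition is used
  there in this sense; see the proofs of Lemma~7.2 and Theorem~7.3.}
\item[(III)] If $\B$ is isomorphic as an algebra to $PM_n(\A)P$ for a
  projection $P$, then the two are $^*$-isomorphic.
\item[(IV)] For each $\Phi\in\Aut(\B)$ there is an invertible $U\in\B$
  with $\Phi^*\Phi^{-1}=\Ad(U^*U)$, where $\Phi^*(b)=\Phi(b^*)^*$.
\end{description}
There are two stronger forms of \textbf{(II$^-$)}. In \textbf{(II)}, $P$
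is replaced by a family of pairwise orthogonal projections with sum
$1$. In \textbf{(II$^+$)}, a single $U$ must commute with all
projections that commute with $H$.

By a \textbf{metric} on a right $\A$-module $\E$ we mean a completely
positive inner product for which $x\mapsto\SP{x,\cdot}$ is a bijection
onto $\Hom_\A(\E,\A)$. Every endomorphism has an adjoint with respect to
a metric.

\begin{lemma}\label{lem:metric}
If $\A$ satisfies \textup{\textbf{(I)}} and \textup{\textbf{(II$^-$)}},
every finitely generated projective right $\A$-module is isomorphic to
$P\A^n$ for a projection $P$, and has exactly one metric up to
isometry.
\end{lemma}
\begin{proof}
The first step is Kaplansky's \cite[Thm.~26]{Kaplansky}. Write the
module as $e\A^n$ with $e^2=e$. The matrix $z=1+(e-e^*)^*(e-e^*)$ is
hermitian and invertible, and $ez=ee^*e=ze$. So $P=ee^*z^{-1}$ is
hermitian, with $Pe=e$ and $eP=P$. Hence $P$ is a projection and
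$P\A^n=e\A^n$. This module has the metric $x^*y$.

Any other metric is $x^*Hy$, where $H=PHP$ is its Gram matrix on the
columns of $P$. Thus $H$ is positive. It acts bijectively on $P\A^n$,
since both metrics identify the module with its dual. By
\textbf{(II$^-$)}, $H+1-P=U^*U$ with $U$ invertible and commuting with
$P$. The restriction of $U$ to $P\A^n$ is the required isometry.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $\A$ satisfy \textup{\textbf{(I)}} and \textup{\textbf{(II$^-$)}},
and let $\E$ be a ring-theoretic equivalence bimodule. An $\A$-valued
inner product makes $\E$ a strong equivalence bimodule if and only if it
is a metric compatible with $\B$.
\end{lemma}
\begin{proof}
By \eqref{eq:link}, the only possible value for $\BSP{x,y}$ is
$\theta_{x,y}=x\SP{y,\cdot}\in\End_\A(\E)=\B$. If $\E$ is strong, then
$1=\sum_i\theta_{x_i,y_i}$ by fullness. So each $f\in\Hom_\A(\E,\A)$
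equals $\SP{\sum_iy_if(x_i)^*,\cdot}$, and the inner product is a metric.

Conversely, take a compatible metric. The involution of $\B$ is then the
adjoint, so $\theta$ is a $\B$-valued inner product compatible with
$\A$. A dual basis of $\E_\A$ gives $1=\sum_i\theta_{x_i,y_i}$, so
$\theta$ is full. Write $\E^m\cong\A\oplus\mathcal{K}$ and choose a
metric on $\mathcal{K}$. By Lemma~\ref{lem:metric} the isomorphism can be
chosen isometric for the orthogonal sum metrics. The vector $(1,0)$
then gives $z_1,\dots,z_m\in\E$ with $\sum_r\SP{z_r,z_r}=1$. Hence the
metric is full, and
\[
  x=\sum_r\theta_{x,z_r}z_r,\qquad
  \theta_{x,y}=\sum_r\theta_{z_r,x}^*\,\theta_{z_r,y}.
\]
The first identity makes $\theta$ non-degenerate. The second makes it
completely positive, by \eqref{eq:squares}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $\A$ and $\B$ be unital $^*$-algebras with
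$\Pic(\B,\A)\neq\emptyset$, and let $\A$ satisfy \textup{\textbf{(I)}}
and \textup{\textbf{(II$^-$)}}.
\begin{enumerate}
\item If \textup{\textbf{(III)}} holds, the image of \eqref{eq:forget}
  meets every $\Aut(\B)$-orbit. In particular, $\A$ and $\B$ are strongly
  Morita equivalent.
\item An orbit that meets the image lies inside it if and only if $\B$
  satisfies \textup{\textbf{(IV)}}. So under \textup{\textbf{(III)}},
  the map \eqref{eq:forget} is onto if and only if
  \textup{\textbf{(IV)}} holds.
\item If $\StrPic(\B,\A)\ne\emptyset$, then \eqref{eq:forget} is injective
  if and only if every central element of $\B$ of the form $U^*U$, with
  $U$ invertible, equals $Z^*Z$ for a central invertible $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\E$ be a ring-theoretic equivalence bimodule. Fix a metric on
$\E_\A$ and let $\dagger$ be its adjoint operation on $\B=\End_\A(\E)$.
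By Lemma~\ref{lem:metric}, the metrics on $\E$ are the forms
$\SP{x,U^\dagger Uy}$ with $U\in\B$ invertible. By
Lemma~\ref{lem:strong}, such a form makes ${}_\Phi\E$ strong exactly when
it is compatible with the twisted action, that is, when
\begin{equation}\label{eq:key}
  \Phi(b^*)^\dagger=\Ad(U^\dagger U)\big(\Phi(b)\big)
  \qquad\text{for all }b\in\B .
\end{equation}

For part 1, take $\E_\A=P\A^n$ with the metric $x^*y$, so that
$(\B,\dagger)$ is the $^*$-algebra $PM_n(\A)P$. By \textbf{(III)} there is
a $^*$-isomorphism $\Phi:(\B,*)\to(\B,\dagger)$. It solves \eqref{eq:key}
with $U=1$.

For parts 2 and 3, let $\E$ be strong and fix its own metric, so that
$\dagger=*$. Then \eqref{eq:key} reads $\Phi^*\Phi^{-1}=\Ad(U^*U)$, which
proves part 2. For $\Phi=\id$ it says that $U^*U$ is central. The
bimodule automorphisms of $\E$ are the central invertible $Z\in\B$. So
$\SP{x,U^*Uy}$ defines the original class in $\StrPic$ exactly when
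$U^*U=Z^*Z$ for such a $Z$. This proves part 3.
\end{proof}

\subsection{Examples}

Nothing in this subsection is needed later.

\begin{remark}\label{rem:plus}
The criterion in part 3 holds if $\B$ satisfies \textbf{(I)} and
\textbf{(II$^+$)}. Let $H=U^*U$ be central and invertible. Then
$\mathrm{diag}(H,H)=V^*V$ with $V$ invertible and commuting with every
projection in $M_2(\B)$. In particular $V=\mathrm{diag}(Z,Z')$. For
$b\in\B$ and the column $v=(1,b)^T$, the matrix $v(1+b^*b)^{-1}v^*$ is a
projection onto $v\B$. So $Vv\in v\B$, which means $Z'b=bZ$. Hence $Z=Z'$
is central, and $H=Z^*Z$.
\end{remark}

\begin{example}\emph{($C^*$-algebras)}
Unital $C^*$-algebras satisfy \textbf{(I)} and \textbf{(II$^+$)} by
functional calculus. They satisfy \textbf{(III)} because isomorphic
$C^*$-algebras are $^*$-isomorphic \cite[Thm.~4.1.20]{Sakai}. So
\eqref{eq:forget} is injective, and part 1 gives Beer's theorem
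\cite{Beer}. Surjectivity can fail, as in \cite[Ex.~7.12]{BW}. Let $\B$
consist of the operators ``compact plus scalar'' on $\ell^2$, and let
$\Phi=\Ad(T)$ with $T=\mathrm{diag}(1,2,1,2,\dots)$. Then
$\Phi^*\Phi^{-1}=\Ad(T^{-2})$ is not inner, since $\B$ has scalar
commutant and $T^{-2}\notin\B$.
\end{example}

\begin{example}\label{ex:counter}\emph{(Failure of injectivity)}
Let $\mathsf{C}=\mathbb{Q}(\im)$ and
$\A=\B=\bigcup_kM_{2^k}(\mathsf{C})$, with inclusions
$X\mapsto X\otimes1_2$. Condition \textbf{(I)} holds in each matrix
algebra, hence in $\A$. By the four-square theorem, a rational $d>0$
equals $|a|^2+|b|^2$ for some $a,b\in\mathsf{C}$, so
\begin{equation}\label{eq:four}
  d\,1_2=W^*W,\qquad
  W=\begin{pmatrix}a&-\cc b\\ b&\cc a\end{pmatrix}.
\end{equation}
After diagonalizing, it follows that the orthogonal sum of two copies of
any positive definite hermitian form over $\mathsf{C}$ is isometric to
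the standard form.

To check \textbf{(II)}, choose a stage $M_N(\mathsf{C})\subset M_n(\A)$
containing $H$, $H^{-1}$ and the projections $P_\alpha$. The functionals
$X\mapsto v^*Xv$ extend positively to $M_n(\A)$, by passing from $v$ to
$v\otimes(1,0)^T$ at each step. So $H$ is positive definite. The ranges
of the $P_\alpha$ are orthogonal for both $x^*y$ and $x^*Hy$. At the next
stage both forms are doubled, so they become isometric on each range.
The direct sum of these isometries is the required $U$.

The center of $\A$ is $\mathbb{Q}(\im)$. The number $3$ has the form
$U^*U$ in $\A$ by \eqref{eq:four}, but it is not a sum of two rational
squares (a fact also used in \cite[Ex.~3.14]{BW}). So the inner products
$x^*y$ and $3x^*y$ on $\A$ give different elements of $\StrPic(\A,\A)$
with the same image in $\Pic(\A,\A)$.
\end{example}

\section{Hermitian star products}\label{sec:star}

Order $\mathbb{R}[[\lambda]]$ by the sign of the lowest non-zero
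coefficient. A \textbf{hermitian star product} \cite{Bayen} on a Poisson
manifold $M$ is an associative $\mathbb{C}[[\lambda]]$-bilinear product
$f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$ on $C^\infty(M)[[\lambda]]$,
with unit $1$ and bidifferential $C_r$, such that
\[
  f\star g-g\star f=\im\lambda\{f,g\}+O(\lambda^2),\qquad
  \cc{f\star g}=\cc g\star\cc f .
\]
Throughout this section $\B$ is such an algebra, and $\sigma$ denotes
its involution, complex conjugation. We write $X=\sum_r\lambda^rX_r$. By
the geometric series, a matrix $X$ over $\B$ is invertible exactly when
$X_0$ is invertible at every point. In particular $\B$ satisfies
\textbf{(I)}.

\subsection{Positivity and square roots}

\begin{lemma}\label{lem:density}
If $H\in M_n(\B)$ is positive, then $H=H^*$ and $H_0$ is pointwise
positive semidefinite.
\end{lemma}
\begin{proof}
Take $v\in\mathbb{C}^n$ and a smooth compactly supported density
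$\mu\ge0$, and set $\omega(X)=\int_M(v^*Xv)\,\mu$. Let $O$ be the open set
where $\mu>0$, and let $f=Xv$ have components $f^k$. Then
\[
  \omega(X^*\star X)=\int_O\sum_k\cc{f^k}\star f^k\;\mu .
\]
The $C_r$ are local, so this vanishes if $f|_O=0$. Otherwise its lowest
term is $\lambda^{2r}\int_O\|f_r\|^2\mu>0$, where $r$ is least with
$f_r|_O\ne0$. So $\omega$ is positive. Hence all coefficients of
$\omega(H)$ are real and the zeroth is non-negative. As $\mu$ is
arbitrary, each function $v^*H_rv$ is real and $v^*H_0v\ge0$, for all $v$.
\end{proof}

\begin{proposition}\label{prop:root}
Every positive invertible $H\in M_n(\B)$ has an invertible hermitian
square root that commutes with everything commuting with $H$. In
particular $\B$ satisfies \textup{\textbf{(II$^+$)}}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:density}, $H_0$ is positive definite, so it has a
smooth positive definite square root $S_0$. At each point, the
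eigenvalues of $L(X)=S_0X+XS_0$ are sums of two eigenvalues of $S_0$. So
$L$ is a bijection of $M_n(C^\infty(M))$, and it commutes with $^*$. At
order $r\ge1$ the equation $S\star S=H$ reads
\[
  L(S_r)=(H-S_{<r}\star S_{<r})_r,\qquad
  S_{<r}=\sum\nolimits_{j<r}\lambda^jS_j .
\]
This determines hermitian $S_r$ recursively. If $X$ commutes with $H$,
then $Y=[S,X]_\star$ satisfies $S\star Y+Y\star S=[H,X]_\star=0$. A lowest
non-zero coefficient of $Y$ would lie in $\ker L$, so $Y=0$.
\end{proof}

\subsection{Involutions and exponentials}

A derivation $D$ of $\B$ is \textbf{real} if $\sigma D\sigma=D$. We use
that $\exp$ and $\log$ are inverse bijections between the operators
$O(\lambda)$ and the operators $\id+O(\lambda)$.

\begin{lemma}\label{lem:involution}
Let $\tau$ be an involution of $\B$ such that $1+\tau(b)\star b$ is
invertible for all $b$. Then $\sigma\tau=\eu^{\im\lambda D}$ for a real
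derivation $D$, and $\eu^{\im\lambda D/2}$ is a $^*$-isomorphism
$(\B,\tau)\to(\B,\sigma)$.
\end{lemma}
\begin{proof}
Let $\tau_0$ be the involution induced on $\B/\lambda\B=C^\infty(M)$, and
let $\tau_0f=f$. By hypothesis $1+(sf+t)^2$ has no zero for any
$s,t\in\mathbb{R}$, so $f$ is real-valued. Every function is
$f+\im g$ with $f$ and $g$ fixed by $\tau_0$. Hence $\tau_0$ is complex
conjugation.

Thus $\sigma\tau=\id+O(\lambda)$ is an automorphism; put
$\delta=\log(\sigma\tau)$. The identity
$\eu^{t\delta}(f\star g)=\eu^{t\delta}f\star\eu^{t\delta}g$ holds for
$t\in\mathbb{N}$ and is polynomial in $t$ at each order, so it holds for
all $t$. Differentiating at $t=0$ shows that $\delta$ is a derivation.
From $\sigma(\sigma\tau)\sigma=(\sigma\tau)^{-1}$ we get
$\sigma\delta\sigma=-\delta$, so $\delta=\im\lambda D$ with $D$ real.
Finally,
$\eu^{\delta/2}\tau=\eu^{\delta/2}\sigma\eu^{\delta}=\sigma\eu^{\delta/2}$.
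\end{proof}

\begin{corollary}\label{cor:III}
Condition \textup{\textbf{(III)}} holds for $\B$ and any $\A$ satisfying
\textup{\textbf{(I)}}.
\end{corollary}
\begin{proof}
For $X\in PM_n(\A)P$, the matrix $1+X^*X$ is invertible and commutes with
$P$, so $P+X^*X$ is invertible in $PM_n(\A)P$. Transport the involution of
this algebra to $\B$ and apply Lemma~\ref{lem:involution}.
\end{proof}

The next lemma is a known property of the scalar star exponential; see
\cite{Bayen} and \cite[App.~A]{BWchar}.

\begin{lemma}\label{lem:exp}
The automorphisms $\Ad(\cc U\star U)$ with $U\in\B$ invertible are exactly
the automorphisms $\eu^{\ad h}$ with $h\in\B$ real.
\end{lemma}
\begin{proof}
Let $h$ be real. At order $r$, the equation $\dot u=h\star u$ reads
$\dot u_r=h_0u_r+(\text{terms in }u_0,\dots,u_{r-1})$. So for each
initial value it has a unique solution with coefficients smooth on
$\mathbb{R}\times M$. Take $u(0)=1$. Then $u_0=\eu^{th_0}$, so $u(t)$ is
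invertible. Both $u(t)\star f$ and $(\eu^{t\ad h}f)\star u(t)$ are
solutions with initial value $f$, hence $\Ad u(t)=\eu^{t\ad h}$. In
particular $u$ commutes with $h$, so $\cc u$ is a solution too and $u$ is
real. Therefore $\eu^{\ad h}=\Ad(\cc U\star U)$ for $U=u(1/2)$.

Conversely, let $H=\cc U\star U$, which is real with $H_0>0$. For $r\ge1$
the equation above gives
$u_r(1)=\eu^{h_0}h_r+(\text{a real function determined by }
h_0,\dots,h_{r-1})$. Starting from $h_0=\log H_0$, we can thus choose
real $h_r$ successively so that $u(1)=H$. Then $\Ad H=\eu^{\ad h}$.
\end{proof}

\subsection{The Picard groupoids of star products}

A derivation is \textbf{quasi-inner} if it equals
$D_h=\frac{\im}{\lambda}\ad h$ for some $h\in\B$.

\begin{theorem}\label{thm:star}
Let $\A$ and $\B$ be Morita equivalent hermitian star product algebras.
Then they are strongly Morita equivalent and \eqref{eq:forget} is
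injective. It is bijective if and only if every derivation of $\B$ is
quasi-inner.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:root} (applied to $\A$) and
Corollary~\ref{cor:III}, all parts of Theorem~\ref{thm:main} apply.
Part 1 gives strong Morita equivalence. Part 3 gives injectivity, since
the square root in Proposition~\ref{prop:root} of a central element is
central. By part 2 it remains to interpret \textbf{(IV)}.

For $\Phi\in\Aut(\B)$ we have $\Phi^*\Phi^{-1}=\sigma\tau$ with
$\tau=\Phi\sigma\Phi^{-1}$. The involution $\tau$ is conjugate to
$\sigma$, so it satisfies the hypothesis of Lemma~\ref{lem:involution}.
Hence $\Phi^*\Phi^{-1}=\eu^{\im\lambda D}$ for a real derivation $D$. Every
real $D$ occurs, namely for $\Phi=\eu^{-\im\lambda D/2}$. By
Lemma~\ref{lem:exp} and taking logarithms, \textbf{(IV)} therefore says
that every real derivation is $D_h$ for a real $h$.

Since $\sigma D_h\sigma=D_{\cc h}$, a real derivation $D_h$ equals
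$D_{\mathrm{Re}\,h}$. Every derivation is $D'+\im D''$ with $D'$ and $D''$
real. So \textbf{(IV)} holds exactly when all derivations are
quasi-inner.
\end{proof}

The passage from derivations to cohomology is standard, see
\cite{GR}. Let $H^1_\pi(M)$ be the space of complex Poisson vector fields
modulo hamiltonian ones.

\begin{corollary}\label{cor:cohomology}
In Theorem~\ref{thm:star}, suppose that every Poisson vector field is the
zeroth coefficient of a derivation of $\B$. Then \eqref{eq:forget} is
bijective if and only if $H^1_\pi(M)=0$. If $M$ is symplectic, the
hypothesis always holds and the criterion is
$H^1_{\mathrm{dR}}(M,\mathbb{C})=0$.
\end{corollary}
\begin{proof}
The zeroth coefficient of $D_h$ is $-\{h_0,\cdot\}$. So if all derivations
are quasi-inner, the hypothesis gives $H^1_\pi(M)=0$. Conversely, the
lowest non-zero coefficient of a derivation, say of order $r$, is a
derivation of both the pointwise product and the bracket. If
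$H^1_\pi(M)=0$, we can remove it by subtracting some $\lambda^rD_{h_r}$.
Iterating writes the derivation as $D_h$.

On a symplectic manifold, Poisson vector fields correspond to closed
$1$-forms and hamiltonian ones to exact forms, so
$H^1_\pi(M)\cong H^1_{\mathrm{dR}}(M,\mathbb{C})$. A Poisson vector field
is locally $-\{h,\cdot\}$, with $h$ unique up to a constant. As $\star$ is
local and constants are central, the local operators $D_h$ glue to a
derivation of $\B$ with this zeroth coefficient.
\end{proof}

\end{document}
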